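# An elementary proof of Ehrhart's volume conjecture and its equality case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K\subset\mathbb R^n$ be a convex body whose barycenter is the origin and whose only interior lattice point is the origin. OpenAI proved that $\operatorname{vol}K\le (n+1)^n/n!$, and J. Liu proved that equality holds only for unimodular images of the centered standard simplex. Both proofs use Monge–Ampère equations and complex analysis. We give a short, self-contained proof of both statements. It uses Laurent polynomials over $\mathbb F_2$, a separating hyperplane, and a dimension count.

## 1. Introduction

A *convex body* is a compact convex subset of $\mathbb R^n$, $n\ge1$, with nonempty interior. Write $\mathbf 1=(1,\dots,1)$ and

$$
S_n=(n+1)\operatorname{conv}\{0,e_1,\dots,e_n\}-\mathbf 1
=\Big\{x\in\mathbb R^n:\ x_i\ge-1\text{ for all }i,\ \ \sum_i x_i\le1\Big\}.
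$$

We prove the following theorem, conjectured by Ehrhart [Ehr64] and formulated with its equality case by Nill and Paffenholz [NP14].

**Theorem 1.** *Let $K\subset\mathbb R^n$ be a convex body with barycenter $0$ and $\operatorname{int}(K)\cap\mathbb Z^n=\{0\}$. Then*

$$
\operatorname{vol}K\le\frac{(n+1)^n}{n!},
$$

*with equality if and only if $K=US_n$ for some $U\in \mathrm{GL}_n(\mathbb Z)$.*

### Previous results

Ehrhart settled the planar case (see [NP14]) and proved the inequality for simplices [Ehr79]. Berman and Berndtsson [BB17] proved the inequality for a class of rational polytopes. Nill and Paffenholz [NP14] proved the full statement for bodies contained in the polar of a lattice polytope.

The general inequality was proved in 2026 by OpenAI [OAI26]. Another proof appears in [Ant]. Both use the solution of a real Monge–Ampère equation [BB13] and Berndtsson's theorem on the plurisubharmonic variation of Bergman kernels [Ber06].

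The general equality case is the main theorem of Liu [Liu26], and his is the only earlier proof I know. It uses those two analytic theorems, Bergman kernel asymptotics from [OAI26], degenerations in Grassmannians, and Dubuc's characterization of equality in the Prékopa–Leindler inequality [Dub77]. Its last step uses Hajós's theorem on lattice cube tilings [Haj41].

### What is new

The statement of Theorem 1 is due to [OAI26] and [Liu26]. The contribution here is a proof that uses none of the results just listed and does not assume the inequality. It has two new parts.

The first is a direct proof of the following proposition, which replaces all the analysis and needs no hypothesis on the barycenter or the volume. Call $v\in\mathbb R^n$ *generic* if $\langle v,m\rangle\ne0$ for every nonzero $m\in\mathbb Z^n$. Generic vectors are dense, since they form the complement of countably many hyperplanes.

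**Proposition 2.** *Let $K\subset\mathbb R^n$ be a convex body with $\operatorname{int}(K)\cap\mathbb Z^n=\{0\}$, and let $v$ be generic. There is an affine function $\ell:\mathbb R^n\to\mathbb R$ such that:*

- **(a)** *$\ell(0)=n$, and $\ell\ge0$ on $K$;*
- **(b)** *$\operatorname{vol}\{y\in K:\ell(y)\le s\}\le s^n/n!$ for every $s\ge0$;*
- **(c)** *if $p\in K$ and $\ell(p)=0$, then $p$ minimizes $\langle v,\cdot\rangle$ on $K$.*

For example, if $K=S_n$ and all $v_i>0$, one can take $\ell(y)=n+\sum_i y_i$.

The second new part is a few-line argument, in Section 4, that replaces Hajós's theorem.

Beyond linear algebra and elementary integration, we use only basic facts about convex sets: Carathéodory's theorem, the separating hyperplane theorem, existence of extreme points, and Jordan measurability of bounded convex sets.

### Ideas taken from elsewhere

Counting Laurent polynomials by their order of vanishing at a point comes from [OAI26], following Fujita [Fuj18]. The set $\Sigma$ in Lemma 4 is an instance of the Okounkov body construction for filtrations of Boucksom and Chen [BC11]. Lemma 3 combines two standard devices in positive characteristic: the Frobenius splitting of the torus (see [Pay09]) and the comparison of ordinary and Frobenius powers of an ideal (see [TW04]).

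The outline of the equality argument is Liu's: find a pyramid structure for each generic direction, deduce that $K$ is a simplex, and identify the lattice through a packing by cubes. Half-open cubes were used for a related problem on centered simplices by Berg and Henk [BH16]. Everything we need from these sources is proved below.

## 2. Proof of Proposition 2

Put $\Omega=\operatorname{int}K$ and let

$$
R=\mathbb F_2[z_1^{\pm1},\dots,z_n^{\pm1}],\qquad I=(z_1-1,\dots,z_n-1).
$$

Thus $I$ is the ideal of Laurent polynomials vanishing at $\mathbf 1$, and $R/I=\mathbb F_2$. We set $I^0=R$. The ideal $I^d$ is generated by the products $\prod_i(z_i-1)^{a_i}$ with $a_i\ge0$ and $\sum_i a_i=d$. These products therefore span $I^d/I^{d+1}$ over $\mathbb F_2$. Summing over $d\le j$ gives

$$
\dim_{\mathbb F_2}R/I^{j+1}\le\binom{n+j}{n}\qquad(j\ge0).\tag{1}
$$

For an integer $k\ge1$, let $R_k\subset R$ be the span of the monomials $z^m$ with $m\in k\Omega\cap\mathbb Z^n$. Since $\Omega$ is convex and contains $0$,

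$$
R_kR_{k'}\subset R_{k+k'},\qquad R_k\subset R_{k+1}.
$$

For nonzero $f\in R$, let $\operatorname{lead}(f)\in\mathbb Z^n$ be the exponent occurring in $f$ at which $\langle v,\cdot\rangle$ is largest. It is unique because $v$ is generic, and

$$
\operatorname{lead}(fg)=\operatorname{lead}(f)+\operatorname{lead}(g).
$$

The absence of nonzero lattice points in $\Omega$ enters through the next lemma.

**Lemma 3.** *If $0\ne f\in R_k\cap I^j$ and $\operatorname{lead}(f)=0$, then $j\le nk$.*

*Proof.* Let $q\ge k$ be a power of $2$, and put $r=\lfloor q/k\rfloor$. Reducing exponents modulo $q$ defines a ring homomorphism to a group algebra,

$$
\pi:R\longrightarrow\mathbb F_2[\mathbb Z^n/q\mathbb Z^n].
$$

Since $\operatorname{lead}(f^r)=0$, the constant term of $f^r$ is $1$. Moreover $f^r\in R_q$ and $q\Omega\cap q\mathbb Z^n=\{0\}$, so no other exponent of $f^r$ is congruent to $0$ modulo $q$. Hence $\pi(f^r)\ne0$.

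On the other hand, each product $\prod_i(z_i-1)^{a_i}$ with $\sum_i a_i=nq$ has some $a_i\ge q$. It is therefore divisible by $(z_i-1)^q=z_i^q-1$, which lies in $\ker\pi$. Thus $\pi(I^{nq})=0$.

As $f^r\in I^{rj}$, it follows that $\lfloor q/k\rfloor\, j<nq$. Divide by $q$ and let $q\to\infty$. $\square$

A separating hyperplane extends this bound to all leading exponents.

**Lemma 4.** *There is an affine function $\ell:\mathbb R^n\to\mathbb R$, with $\ell(0)=n$ and $\ell\ge0$ on $K$, such that for all integers $k\ge1$ and $j\ge0$,*

$$
\frac jk\le \ell\Big(\frac{\operatorname{lead}(f)}k\Big)\qquad\text{whenever }0\ne f\in R_k\cap I^j.\tag{2}
$$

*Proof.* Consider the set

$$
\Sigma=\Big\{\tfrac1k\big(\operatorname{lead}(f),\,j\big):\ k\ge1,\ j\ge0,\ 0\ne f\in R_k\cap I^j\Big\}\subset\mathbb Q^{n}\times\mathbb Q.
$$

Taking $f$ to be a monomial shows that $(y,0)\in\Sigma$ for every rational $y\in\Omega$.

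We claim that every rational point $x$ of $\operatorname{conv}\Sigma$ lies in $\Sigma$. By Carathéodory's theorem, $x$ is a convex combination $\sum_i\lambda_ix_i$ of affinely independent points $x_i\in\Sigma$, with all $\lambda_i>0$. The $\lambda_i$ are the unique solution of a rational linear system, so they are rational. Let $x_i$ arise from $(k_i,j_i,f_i)$, and choose an integer $N\ge1$ such that all $a_i=N\lambda_i/k_i$ are integers. Then

$$
\prod_i f_i^{a_i}\in R_N\cap I^{\sum_i a_ij_i},
$$

and the corresponding point of $\Sigma$ is $\frac1N\sum_i a_i(\operatorname{lead}(f_i),j_i)=x$. This proves the claim.

By the claim and Lemma 3, $(0,t)\notin\operatorname{conv}\Sigma$ for rational $t>n$. So $(0,n)$ is not an interior point of $\operatorname{conv}\Sigma$. The separating hyperplane theorem gives a nonzero $(c,\gamma)\in\mathbb R^n\times\mathbb R$ with

$$
\langle c,y\rangle+\gamma t\le\gamma n\qquad\text{for all }(y,t)\in\Sigma .
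$$

In particular $\langle c,y\rangle\le\gamma n$ for all rational $y\in\Omega$, and hence for all $y\in K$. Taking $y=0$ gives $\gamma\ge0$. If $\gamma=0$, then $c=0$ as well, because $0\in\Omega$; this is excluded. So $\gamma>0$, and $\ell(y)=n-\langle c,y\rangle/\gamma$ has the required properties. $\square$

The function $\ell$ of Lemma 4 satisfies (a). We now check (b) and (c).

*Proof of (b).* Let $C=\{y\in\Omega:\ell(y)\le s\}$, and let $k\ge1$ be an integer. If a nonzero $f\in I^{\lfloor sk\rfloor+1}$ had all its exponents in $kC$, then (2) would give $(\lfloor sk\rfloor+1)/k\le s$, which is false. So the monomials with exponents in $kC$ are linearly independent modulo $I^{\lfloor sk\rfloor+1}$. By (1),

$$
\#(kC\cap\mathbb Z^n)\le\binom{n+\lfloor sk\rfloor}{n}.
$$

The set $C$ is bounded and convex, hence Jordan measurable. Dividing by $k^n$ and letting $k\to\infty$ gives $\operatorname{vol}C\le s^n/n!$. Since $\partial K$ has measure zero, (b) follows. $\square$

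*Proof of (c).* Suppose that $p\in K$ does not minimize $\langle v,\cdot\rangle$ on $K$. Then the open set

$$
\{w\in\mathbb R^n:\ p+w\in\Omega,\ \langle v,w\rangle<0\}
$$

is nonempty. It therefore contains a vector $u/d$ with $u\in\mathbb Z^n$ and $d$ a positive integer.

Let $y\in\Omega$ be rational and so close to $p$ that $y+u/d\in\Omega$. Choose an integer $r\ge1$ with $ry\in\mathbb Z^n$, and put

$$
k=rd,\qquad f=z^{ky}(1-z^u)^r .
$$

The exponents of $f$ lie on the segment from $ky$ to $k(y+u/d)$, and $1-z^u\in I$. Hence $f\in R_k\cap I^r$. Also $\operatorname{lead}(f)=ky$, because $\langle v,u\rangle<0$. So (2) gives $\ell(y)\ge r/k=1/d$. Letting $y\to p$ yields $\ell(p)\ge1/d>0$. $\square$

## 3. The inequality, and why an extremal body is a simplex

Let $K$ be as in Theorem 1, and put $V=\operatorname{vol}K$. Fix a generic $v$, take $\ell$ from Proposition 2, and write

$$
K_s=\{y\in K:\ell(y)\le s\}.
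$$

**The inequality.** The barycenter of $K$ is $0$, so the mean of $\ell$ over $K$ is $\ell(0)=n$. By (a) and (b),

$$
\begin{aligned}
nV=\int_K\ell(y)\,dy
&=\int_0^\infty(V-\operatorname{vol}K_s)\,ds
\ \ge\int_0^{n+1}(V-\operatorname{vol}K_s)\,ds\\
&\ge\int_0^{n+1}\Big(V-\frac{s^n}{n!}\Big)ds
=(n+1)V-\frac{(n+1)^n}{n!}.
\end{aligned}\tag{3}
$$

Thus $V\le(n+1)^n/n!$.

From now on, assume that $V=(n+1)^n/n!$.

**Each generic direction gives an apex.** We show that $K$ has an extreme point $p_v$ such that

$$
\ell(p_v)=0,\qquad \ell(x)=n+1\ \text{ for every other extreme point $x$ of }K.\tag{4}
$$

We use twice that nested compact convex sets of the same positive volume are equal.

Equality in (3) gives $\operatorname{vol}K_s=s^n/n!$ for almost every $s\in[0,n+1]$. By monotonicity and (b), this holds for every $s\in[0,n+1]$. Taking $s=n+1$ shows that $K_{n+1}=K$, so $\ell\le n+1$ on $K$. Taking small $s>0$ shows that $\min_K\ell=0$. Let $p_v$ be an extreme point of $K$ at which this minimum is attained.

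For $0<\tau<1$ we have

$$
(1-\tau)p_v+\tau K\subset K_{\tau(n+1)}.
$$

Both sets have volume $\tau^nV$, so they are equal. Now let $x\in K\setminus\{p_v\}$ satisfy $\ell(x)<n+1$. Then $x\in K_{\tau(n+1)}$ for some $\tau\in(0,1)$. Hence $x=(1-\tau)p_v+\tau y$ with $y\in K\setminus\{p_v\}$, and $x$ is not extreme. This proves (4).

**The apices span a simplex.** Let $P=\{p_v: v\text{ generic}\}$. By (4), for each $p\in P$ some affine function vanishes at $p$ and equals $n+1$ on $P\setminus\{p\}$. So no point of $P$ lies in the affine hull of the others. Thus $P$ is affinely independent, and in particular finite.

By (4) and (c),

$$
\min_{y\in P}\langle v,y\rangle=\min_{y\in K}\langle v,y\rangle
$$

for every generic $v$, and hence for every $v$ by continuity. Therefore $K=\operatorname{conv}P$, and $K$ is a simplex.

## 4. Identifying the lattice

Since $K$ is an $n$-dimensional simplex, $K=US_n$ for an invertible affine map $U$. Both simplices have barycenter $0$, so $U$ is linear. They have the same volume, so $|\det U|=1$.

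The lattice $\Lambda=U^{-1}\mathbb Z^n$ has covolume $1$ and meets $\operatorname{int}S_n$ only at $0$. The latter condition says:

$$
\text{if }u\in\Lambda\setminus\{0\}\text{ and }u_j>-1\text{ for all }j,\quad\text{then}\quad\sum_j u_j\ge1.\tag{5}
$$

We must show that $\Lambda=\mathbb Z^n$.

Applying (5) to $u$ and $-u$ shows that $\Lambda$ has no nonzero point in $(-1,1)^n$. So $(0,1)^n$ injects into the torus $\mathbb R^n/\Lambda$, which has volume $1$. The image of $[0,1]^n$ is then a closed set of full measure, and so is the whole torus. In other words, the cubes $u+[0,1]^n$, $u\in\Lambda$, cover $\mathbb R^n$.

Fix $i$. A bounded set meets only finitely many of these cubes. So one of them, say $u+[0,1]^n$, contains $e_i+\varepsilon\mathbf 1$ for a sequence of positive $\varepsilon$ tending to $0$. It follows that

$$
u=e_i-x\qquad\text{with }x\in[0,1)^n .
$$

Then $u\ne0$, and every coordinate of $u$ exceeds $-1$. By (5), $1-\sum_j x_j\ge1$. This forces $x=0$, so $e_i\in\Lambda$.

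Thus $\mathbb Z^n\subset\Lambda$. Both lattices have covolume $1$, so they are equal, and $U\in\mathrm{GL}_n(\mathbb Z)$.

Conversely, $S_n$ has volume $(n+1)^n/n!$, and its barycenter is $0$ because its vertices sum to $0$. An interior lattice point $m$ of $S_n$ has all $m_j\ge0$ and $\sum_j m_j\le0$, so $m=0$. These properties are preserved by $\mathrm{GL}_n(\mathbb Z)$. This completes the proof of Theorem 1. $\blacksquare$
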